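# Absence of a diffusion pole in the random gap model of bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single valley of bilayer graphene with a randomly fluctuating gap, at the neutrality point. A saddle-point calculation has predicted a diffusive phase for this system. We prove, for every finite-range lattice version with a single node, that the probability of a Green's function element larger than $T$ is at most $C/T^3$. The bound holds for every average gap and every nonzero disorder strength, uniformly in the distance, the system size and the imaginary part of the energy. The exponent 3 is optimal. It follows that the average two-particle Green's function is bounded and has no diffusion pole. We also obtain a lower bound on the conductivity by the squared density of states, a cubic level repulsion estimate and, in the localized regime, a quadratic pseudogap up to logarithms.

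## I. INTRODUCTION

A potential difference between the two sheets of bilayer graphene opens a gap at the point where the bands touch quadratically [1]. In a real sample this difference varies in space. This raises the question of how electrons propagate at the neutrality point (NP) when the gap is random.

Ziegler [2,3] studied a gap with mean $\bar m$ and variance $g$, using a saddle-point approximation and a loop expansion. For both the monolayer and the bilayer he found a spontaneously broken symmetry and a diffusion pole in the average two-particle Green's function, provided that $|\bar m|<m_c$. For the bilayer $m_c=g/2$. The approach was later extended to other particle-hole symmetric systems [4]. Simulations of the monolayer did not find the metallic phase [5]. They do not decide the bilayer case, because the monolayer belongs to symmetry class D and the bilayer to class C [6].

For class C, the nonlinear sigma model predicts localization in two dimensions, except at spin quantum Hall transitions [7,8]. Senthil and Fisher [9] found a logarithmically divergent correction to the saddle point, and argued that the density of states vanishes like $E^2$ in the localized phase. Network models with Haar-distributed SU(2) matrices can be averaged exactly by a mapping to classical walks [10,11], and for the spin quantum Hall network this confirms the picture. The mapping relies on the Haar measure and does not apply to a random gap.

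Rigorous work on Hamiltonians of this block type has given Wegner estimates that are at best linear in the energy. It has also given bounds on moments of order $s<1$ of the Green's function, and localization at strong disorder or inside a gap of the clean system [12–15]. The two-particle Green's function is a moment of order two, which these methods do not control. Pure point spectrum has recently been announced for the scalar two-dimensional Anderson model [16]. That statement does not cover the present model, which is expected to have a delocalization transition at the NP.

Here we bound all moments of order $s<3$, with no small parameter and no assumption of localization. This settles the existence of the bilayer diffusion pole of Ref. [2] in the negative.

The origin of the exponent is known: a class C level reaches zero energy only if three real parameters vanish. For decoupled sites with three-component disorder this is the argument of Ref. [9]. A random gap, however, supplies only one parameter per site, and it couples with opposite signs to the two layers. Our main task is to show that hopping generates the two missing directions, uniformly in the system size.

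Sect. II defines the model and Sect. III its symmetries. In Sect. IV we show that zero-energy solutions cannot have equal weight on the two layers throughout a large box. Sect. V turns this into the bound on the Green's function. The physical consequences are derived in Sect. VI and summarized in Sect. VII.

## II. MODEL

The Hamiltonian acts on two-component spinors on the square lattice:

$$H=H_0+m_r\sigma_3,\qquad H_0(k)=h_1(k)\sigma_1+h_2(k)\sigma_2+h_3(k)\sigma_3 . \tag{1}$$

We make three assumptions.

(a) The $h_j$ are real, even trigonometric polynomials. Thus the hopping has a finite range $\ell$.

(b) The $h_j$ vanish simultaneously at $k=0$ and nowhere else in the Brillouin zone. The functions $h_1,h_2$ are linearly independent.

(c) The masses $m_r$ are independent, with a common density $w$ such that $(1+|m|)^p w(m)$ is bounded for every $p$.

Assumption (c) includes the Gaussian distribution with any $\bar m$ and any $g>0$. Assumption (b) expresses the restriction to one valley, which is also made in Ref. [2]. An example is

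$$h_1=2(\cos k_2-\cos k_1),\quad h_2=2\sin k_1\sin k_2,\quad h_3=(1-\cos k_1)(1-\cos k_2). \tag{2}$$

It gives the bilayer Hamiltonian $(k_1^2-k_2^2)\sigma_1+2k_1k_2\sigma_2$ up to $O(k^4)$. The lattice replaces the momentum cutoff, and $h_3$ removes a second node at $(\pi,\pi)$.

The system is either $\mathbb Z^2$ or an $N\times N$ torus, with $N$ larger than a constant fixed in Sect. V. We write $|r|=\max(|r_1|,|r_2|)$ and $B_R=\{r:|r|\le R\}$. Constants $C$ depend only on $H_0$ and $w$, and may change from line to line.

With $G(z)=(H+z)^{-1}$ and $\epsilon>0$, the average two-particle Green's function on $\mathbb Z^2$ is

$$\Pi_\epsilon(r)=\big\langle \mathrm{Tr}_2[G_{r0}(-i\epsilon)G_{0r}(i\epsilon)]\big\rangle,\qquad \tilde\Pi_\epsilon(q)=\sum_r e^{-iq\cdot r}\Pi_\epsilon(r). \tag{3}$$

The function $\Pi_\epsilon$ is nonnegative, and it is even by inversion symmetry. The prediction of Ref. [2] for small $\epsilon$ and $q$ is

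$$\tilde\Pi_\epsilon(q)\sim\frac{A}{\epsilon+Dq^2},\qquad A>0,\quad D<\infty\qquad(|\bar m|<g/2). \tag{4}$$

Here $A$ is proportional to the density of states at the NP, and $D=2/\pi$ at $\bar m=0$.

## III. SYMMETRIES

Assumption (a) gives the class C symmetry $H=-\sigma_2H^T\sigma_2$. It is best expressed with the quaternions $\mathbb H$, the real span of $\sigma_0,i\sigma_1,i\sigma_2,i\sigma_3$ (cf. Refs. [9,11]). Every $u\in\mathbb H$ is a number $|u|\ge0$ times an SU(2) matrix. Hence $|uu'|=|u||u'|$, nonzero quaternions are invertible, and $|u\phi|=|u||\phi|$ for every spinor $\phi$. We write $\mathrm{Re}\,u=\frac12\mathrm{Tr}_2u$.

The $2\times2$ blocks of $iH$ are quaternions. The same is therefore true of

$$K=(\epsilon+iH)^{-1}=-iG(-i\epsilon),\qquad K^\dagger=iG(i\epsilon).$$

In particular, $\Pi_\epsilon(r)=2\langle|K_{r0}|^2\rangle$. The identity $K+K^\dagger=2\epsilon K^\dagger K\ge0$ gives

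$$\epsilon\sum_r|K_{r0}|^2=\mathrm{Re}\,K_{00},\qquad \epsilon\tilde\Pi_\epsilon(0)=\pi\rho(\epsilon). \tag{5}$$

Here $\rho(\epsilon)=\frac2\pi\langle\mathrm{Re}\,K_{00}\rangle$ is the density of states at the NP, broadened by $\epsilon$.

A spinor has the Bloch vector $\mathbf n(\phi)=\phi^\dagger\boldsymbol\sigma\phi\in\mathbb R^3$, of length $|\phi|^2$. Its third component is the *layer polarization*

$$Q(\phi)=|\phi_1|^2-|\phi_2|^2 ,$$

which is the quantity that couples to the gap. A quaternion $u\neq0$ defines a rotation $O_u$ by $u(v\cdot\boldsymbol\sigma)u^{-1}=(O_uv)\cdot\boldsymbol\sigma$. It acts on Bloch vectors as $\mathbf n(u\phi)=|u|^2O_u\mathbf n(\phi)$.

## IV. LAYER POLARIZATION AT ZERO ENERGY

### A. Directed propagation

The operator $J=\sigma_3H=J_0+m$ also has quaternion blocks. We write $(J_0\psi)_x=\sum_yJ_0(y)\psi_{x+y}$, where $J_0(y)=J_0(-y)$. Its Fourier transform is

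$$\tilde J_0(k)=h_3\sigma_0+i(h_1\sigma_2-h_2\sigma_1). \tag{6}$$

Let $\mathcal S$ be the support of $J_0(\cdot)$ together with the origin. Choose a linear function $\lambda:\mathbb Z^2\to\mathbb Z$ whose maximum on $\mathcal S$ is attained at a single point $a$. Define the set of steps

$$\mathcal D=\{a-y:\ y\in\mathcal S,\ y\ne a\}.$$

Then $a\in\mathcal D$, and every $d\in\mathcal D$ has $\lambda(d)\ge1$ and $|d|\le2\ell$. Let $\mathcal C$ be the cone of finite sums of steps, including $0$. Any function $\psi$ satisfies

$$J_0(a)\psi_z=(J\psi)_{z-a}-m_{z-a}\psi_{z-a}-\sum_{d\in\mathcal D}J_0(a-d)\psi_{z-d}. \tag{7}$$

Since $J_0(a)$ is invertible, this is a recursion in the direction of increasing $\lambda$.

Let $W_m(\cdot,x)$ be the solution of $JW_m(\cdot,x)=\delta_x\sigma_0$ with support in $x+a+\mathcal C$. By Eq. (7), $W_m(z,x)$ is a quaternion-valued polynomial in the masses. It involves $m_y$ only if $y\in x+a+\mathcal C$ and $z\in y+a+\mathcal C$, which implies $\lambda(x)<\lambda(y)<\lambda(z)$. It is affine in each mass, with

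$$\frac{\partial W_m(z,x)}{\partial m_y}=-W_m(z,y)W_m(y,x). \tag{8}$$

**(I)** *There is an integer $\mu$ such that, for every spinor $\phi\ne0$, one has $Q(W_m(y,0)\phi)\ne0$ for some masses $m$ and some $y$ with $\lambda(y)\le\mu$.*

*Proof.* The condition is open in $\phi$ and the unit sphere is compact. It is therefore enough to find $y$ and $m$ for each $\phi$, without the restriction on $\lambda(y)$. Suppose instead that $Q(W_m(y,0)\phi)=0$ for all $y$ and $m$. We show that this forces an additional symmetry, which (b) forbids.

Let $\mathcal G$ be the set of all products $u_j\cdots u_1$, $j\ge1$, of nonzero quaternions $u_i=W_{m^{(i)}}(x_i,0)$. Given such a product, put $y_0=0$ and $y_i=x_1+\dots+x_i$. In the strip $\lambda(y_{i-1})<\lambda<\lambda(y_i)$, choose $m$ to be $m^{(i)}$ translated by $y_{i-1}$. By Eq. (8), the coefficient of $m_{y_1}^2\cdots m_{y_{j-1}}^2$ in $Q(W_m(y_j,0)\phi)$ is $Q(u_j\cdots u_1\phi)$. Hence $Q(u\phi)=0$ for all $u\in\mathcal G$.

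The vectors $\mathbf n(u\phi)$, $u\in\mathcal G$, thus span a subspace $V\subset\mathbb R^3$ of dimension one or two. It is invariant under all $O_u$, $u\in\mathcal G$. Let $v$ be a unit vector spanning $V$ in the first case and $V^\perp$ in the second. Then $O_uv=\pm v$. With $\sigma_v=v\cdot\boldsymbol\sigma$, this reads

$$\sigma_vu\sigma_v=\pm u\qquad(u\in\mathcal G).$$

A polynomial map with values in the union of two linear subspaces takes all its values in one of them. Consequently

$$\sigma_vW_m(x,0)\sigma_v=s(x)W_m(x,0),$$

with a sign $s(x)$ that does not depend on $m$. The sign is defined on the set $\Gamma$ of those $x$ for which the polynomial $W_m(x,0)$ is not identically zero.

By Eq. (8), $\Gamma$ is closed under addition and $s(x+x')=s(x)s(x')$. Therefore $s$ extends to a character of the group $\Gamma-\Gamma$, and from there to a character $e^{ik_*\cdot x}$ of $\mathbb Z^2$.

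Now consider the convolution algebra of matrix-valued functions supported in finitely many translates of $\mathcal C$. In this algebra $J_0$ is invertible by a geometric series, and its inverse is $W_{m=0}(\cdot,0)$. The automorphism $f(x)\mapsto e^{-ik_*\cdot x}\sigma_vf(x)\sigma_v$ fixes this inverse, so it also fixes $J_0$:

$$\sigma_vJ_0(x)\sigma_v=e^{ik_*\cdot x}J_0(x).$$

Summing over $x$ gives $\tilde J_0(k_*)=\sigma_v\tilde J_0(0)\sigma_v=0$. There is only one node, so $k_*=0$. Then $\sigma_v$ commutes with $\tilde J_0(k)$ for every $k$. By Eq. (6), the vector $(-h_2,h_1,0)$ is always parallel to $v$. This contradicts the linear independence of $h_1$ and $h_2$. ∎

### B. Unpolarized solutions

**(II)** *There are a radius $R$ and a nonzero polynomial $F$ in the masses of $B_R$ with the following property. Suppose that $F(m)\ne0$ and that $\psi:B_{R+\ell}\to\mathbb C^2$ satisfies $(H\psi)_r=0$ and $Q(\psi_r)=0$ for all $r\in B_R$. Then $\psi_0=0$.*

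No boundary condition is imposed, so the boundary values of $\psi$ may be adapted to the masses. We compare the number of these values with the number of constraints in the interior. Counting solutions by their boundary data is an idea from Ref. [17].

*Proof.* Let $\mathbb F$ be the countable field generated by the Fourier coefficients of the $h_j$. Assume first that the masses are algebraically independent over $\mathbb F$, which excludes only a set of measure zero. Let $\psi$ be a solution with $\psi_0\neq0$, and let $Z(s)$ be the number of sites of $B_s$ at which $\psi\ne0$. Put

$$U=\{y\in\mathcal C:\lambda(y)\le\mu\}\subset B_{2\ell\mu},\qquad \Delta=4\ell\mu+2\ell .$$

Fix $s$ with $\Delta\le s\le R$. Among the sites of $B_{s-\Delta}$ at which $\psi\ne0$, choose $x_1,\dots,x_j$ in one residue class modulo $\Delta\mathbb Z^2$, with $j\ge Z(s-\Delta)/\Delta^2$. Order them by nondecreasing $\lambda$. The sets $U_i=x_i+U$ are disjoint and lie in $B_{s-2\ell}$.

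Eq. (7) expresses $\psi$ on $B_{s-2\ell}$ as a polynomial in the masses of $B_s$ and in the values $\xi$ of $\psi$ on $B_s\setminus B_{s-2\ell}$. These polynomials have three properties.

1. The values on $U_i$ involve no mass from $U_{i'}$ with $i'>i$. Otherwise some $z\in U_i$ would lie in $x_{i'}+\mathcal C$. Since $\lambda(z-x_{i'})\le\lambda(z-x_i)\le\mu$, it would also lie in $U_{i'}$.
2. The value $\psi_{x_i}$ involves no mass from $U_i$.
3. For $y\in U$, the value $\psi_{x_i+y}$ is affine in $m_{x_i}$, with slope $-W_m(x_i+y,x_i)\psi_{x_i}$. This factor $W_m$ involves only masses from $U_i$.

Let $\mathbb F_0$ be generated over $\mathbb F$ by the real and imaginary parts of $\xi$ and by the masses of $B_s$ outside all $U_i$. Obtain $\mathbb F_i$ from $\mathbb F_{i-1}$ by adjoining the masses of $U_i$.

By property 1, $Q(\psi_{x_i+y})$ is a polynomial in the masses of $U_i$ with coefficients in $\mathbb F_{i-1}$. By properties 2 and 3, its coefficient of $m_{x_i}^2$ is $Q(W_m(x_i+y,x_i)\psi_{x_i})$. According to (I), this is a nonzero polynomial for some $y\in U$. Since $Q(\psi_{x_i+y})$ vanishes at the actual masses, the transcendence degree of $\mathbb F_i$ over $\mathbb F_{i-1}$ is at most $|U|-1$.

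The data $\xi$ contain at most $4[Z(s)-Z(s-\Delta)]$ nonzero real numbers. On the other hand, $\mathbb F_j$ contains $|B_s|$ algebraically independent masses. Adding transcendence degrees, we find

$$|B_s|\le4[Z(s)-Z(s-\Delta)]+|B_s|-j ,$$

and therefore

$$Z(s)\ge\Big(1+\frac1{4\Delta^2}\Big)Z(s-\Delta). \tag{9}$$

Since $Z(0)=1$ and $Z(s)\le(2s+1)^2$, this is impossible once $R$ exceeds a constant. We fix such an $R$.

The masses that admit a solution with $\psi_0\ne0$ thus form a set of measure zero. By the Tarski–Seidenberg theorem [18] this set is semialgebraic, that is, a finite union of sets defined by polynomial equations and strict inequalities. Each nonempty piece must involve a nontrivial equation, since it would otherwise be open. We take $F$ to be the product of one such polynomial from each piece. ∎

### C. Quantitative form

**(III)** *There is $\gamma\ge1$ such that the following holds for all sufficiently large $t$. If $|m_r|\le t$ on $B_R$, $|F(m)|\ge1/t$, $|\psi_0|=1$ and $|\psi_r|\le t$ on $B_{R+\ell}$, then*

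$$\max_{r\in B_R}\big(|Q(\psi_r)|+|(H\psi)_r|\big)\ge2t^{-\gamma}. \tag{10}$$

*Proof.* The conditions define a compact set of pairs $(m,\psi)$, which is nonempty for large $t$. By (II), the minimum of the left-hand side over this set is positive. Its reciprocal is a semialgebraic function of $t$. Every semialgebraic function of one variable is bounded by a power of $t$ for large $t$ (Ref. [18], Sect. 2.6). ∎

## V. DISTRIBUTION OF THE GREEN'S FUNCTION

We can now prove the central result.

**Theorem.** *Under assumptions (a)–(c) there is a constant $C$ such that*

$$\mathrm{Prob}\big(\|G_{rr'}(\pm i\epsilon)\|>T\big)\le\frac{C}{T^3} \tag{11}$$

*for all sites $r,r'$, all $\epsilon>0$ and all $T>0$, on $\mathbb Z^2$ and on every sufficiently large torus.*

We begin with the diagonal element, and bound the probability of the event $\Omega=\{|K_{00}|\ge1/\delta\}$ for small $\delta$.

### A. Resonant states

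On $\Omega$ define the quaternion-valued function $\Phi_r=K_{r0}K_{00}^{-1}$. By Eq. (5),

$$\Phi_0=\sigma_0,\qquad (iH\Phi)_r=\delta_{r0}K_{00}^{-1}-\epsilon\Phi_r,\qquad \epsilon\sum_r|\Phi_r|^2\le\delta . \tag{12}$$

It follows that $\epsilon\le\delta$ and $\epsilon|\Phi_r|\le\sqrt{\epsilon\delta}\le\delta$. Hence

$$|(iH\Phi)_r|\le2\delta\min(1,|\Phi_r|). \tag{13}$$

Wherever $\Phi_r\ne0$, define a unit vector $\nu_r\in\mathbb R^3$ by

$$\Phi_r^\dagger\sigma_3\Phi_r=|\Phi_r|^2\,\nu_r\cdot\boldsymbol\sigma . \tag{14}$$

In particular $\nu_0=(0,0,1)$. The vector $\nu_r$ is the direction in which $m_r$ moves the resonance. We look for three sites with linearly independent directions.

The resonant state may be concentrated far from the origin. We therefore define its *center* $z$ as a site that maximizes $|\Phi_r|e^{-|r|}$, breaking ties by a fixed ordering. Then

$$|\Phi_z|\ge e^{|z|},\qquad |\Phi_r|\le e^{|r-z|}|\Phi_z| . \tag{15}$$

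### B. Three independent directions

Let $n$ be an integer, to be fixed below, and put $L=2\ell n+R+\ell$. On the torus we require $N>2L+1$. Let $F_x$ denote $F$ evaluated on the masses of $x+B_R$. We call a site $z$ *$t$-regular* if

- $|m_r|\le t^{1/(2n)}$ for all $r\in z+B_L$, and
- at most $n$ sites $x\in z+B_{2\ell n}$ have $|F_x|<1/t$.

Suppose that the center $z$ is $t$-regular. Suppose also that $t\ge t_0$, for a sufficiently large $t_0=t_0(n)$, and that

$$2\delta e^{-|z|}t^{\gamma+1}\le1 . \tag{16}$$

We first use a cone argument of the kind familiar from discrete unique continuation [19]. By Eqs. (7) and (13), for each $x\in z+B_{2\ell n}$ there is a step $d\in\mathcal D$ with

$$|\Phi_x|\le C_1t^{1/(2n)}|\Phi_{x-d}|,$$

where $C_1\ge1$ depends only on $H_0$. Starting from $z$ and taking $n$ such steps, we visit $n+1$ sites. They are distinct because $\lambda$ decreases. One of them, $x$, therefore has $|F_x|\ge1/t$. By Eq. (15),

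$$|\Phi_r|\le e^LC_1^nt^{1/2}|\Phi_x|\le t|\Phi_x|\qquad(r\in z+B_L). \tag{17}$$

Given a unit vector $v$, choose a unit spinor $\chi$ with $\mathbf n(\chi)=v$, and put $\psi_r=\Phi_r\chi/|\Phi_x|$. Eqs. (13) and (15)–(17) give

$$|(H\psi)_r|\le2\delta te^{-|z|}\le t^{-\gamma}.$$

Statement (III), applied around $x$, now yields a site $r\in x+B_R$ with

$$|\Phi_r|^2|\nu_r\cdot v|\ge t^{-\gamma}|\Phi_x|^2 .$$

With $\tau=t^{-\gamma-2}$, and by Eqs. (15) and (17), this site satisfies $|\nu_r\cdot v|\ge\tau$ and $|\Phi_r|^2\ge\tau e^{2|z|}$.

We use this twice. The choice $v=(1,0,0)$ gives a site $y_1$ with $|\nu_0\times\nu_{y_1}|\ge\tau$. Choosing $v$ parallel to $\nu_0\times\nu_{y_1}$ gives a site $y_2$. Thus there are $y_1,y_2\in z+B_L$ with

$$|\det(\nu_0,\nu_{y_1},\nu_{y_2})|\ge\tau^2,\qquad |\Phi_{y_1}|^2,\ |\Phi_{y_2}|^2\ge I:=\tau e^{2|z|}. \tag{18}$$

In particular, the sites $0,y_1,y_2$ are distinct.

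### C. Integration over three masses

Fix $z$, $t$, the set $S=\{0,y_1,y_2\}$ and all masses outside $S$. Let $X\subset\mathbb R^3$ be the set of masses on $S$ for which both $\Omega$ and Eq. (18) hold. We claim that

$$\mathrm{Vol}(X)\le C\delta^3t^{\beta}e^{-4|z|},\qquad\beta=24(\gamma+2). \tag{19}$$

The exponent $\beta$ does not depend on $n$.

Take $m,m'\in X$, with resonant states $\Phi,\Phi'$. By self-adjointness and Eq. (12),

$$\sum_{r\in S}(m_r'-m_r)\,\Phi_r'^\dagger i\sigma_3\Phi_r=-\big[(K'_{00})^{-1}\big]^\dagger-K_{00}^{-1}+2\epsilon\sum_r\Phi_r'^\dagger\Phi_r . \tag{20}$$

By the Cauchy–Schwarz inequality, the right-hand side has norm at most $4\delta$.

Divide each shell $4^jI\le|u|^2<4^{j+1}I$, $j\ge0$, of $\mathbb H\cong\mathbb R^4$ into at most $C\tau^{-8}$ cells of diameter at most $2^j\sqrt I\,\tau^2/8$. Suppose that, for $i=1,2$, the values $\Phi_{y_i}$ and $\Phi'_{y_i}$ lie in the same cell, in shell $j_i$.

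Define $b\in\mathbb R^S$ by $b_r=(m_r'-m_r)|\Phi_r|^2$. Replacing $\Phi'$ by $\Phi$ on the left-hand side of Eq. (20) changes it by at most $\tau^2\|b\|/4$. A $3\times3$ matrix with unit columns and determinant of modulus at least $\tau^2$ has smallest singular value at least $\tau^2/2$. Hence

$$\frac{\tau^2}2\|b\|\le\Big\|\sum_{r\in S}b_r\nu_r\Big\|\le4\delta+\frac{\tau^2}4\|b\| ,$$

so that $\|b\|\le16\delta/\tau^2$.

The part of $X$ that belongs to a given pair of cells therefore has volume at most $(32\delta/\tau^2)^3\,4^{-j_1-j_2}I^{-2}$. Summing over cells and shells gives $C\delta^3\tau^{-22}I^{-2}$, which is Eq. (19).

### D. Summation over centers

According to Appendix A, $n$ can be fixed so large that two bounds hold. The first is

$$\mathrm{Prob}(z\text{ is not }t\text{-regular})\le Ct^{-\beta-1}. \tag{21}$$

The second concerns an arbitrary set $S$ of three sites. If $z$ is not $t$-regular, then either $|m_r|>t^{1/(2n)}$ for some $r\in S$, or an event occurs that depends only on the masses outside $S$ and has probability at most $Ct^{-\beta-1}$.

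Put $t_j=2^jt_0$, and take $\delta$ so small that $2\delta t_0^{\gamma+1}\le1$. For each $z$, let $j(z)$ be the largest $j$ for which $t_j$ satisfies Eq. (16). We split the event that $\Omega$ occurs with center $z$ into two cases.

In the first case $z$ is not $t_{j(z)}$-regular. Since $\beta+1\ge3(\gamma+1)$, Eq. (21) bounds the probability by $C\delta^3e^{-3|z|}$.

In the second case there is a smallest $j\le j(z)$ for which $z$ is $t_j$-regular. Then Eq. (18) holds with $t=t_j$ for one of at most $|B_L|^2$ pairs $y_1,y_2$. For each pair we integrate first over the masses on $S$, using Eq. (19) and the boundedness of $w$.

For $j=0$ this gives $C\delta^3e^{-4|z|}$. For $j\ge1$ we also know that $z$ is not $t_{j-1}$-regular, which supplies a further factor $Ct_{j-1}^{-\beta-1}$. If a mass on $S$ is large, this factor comes from the pointwise decay of $w$ in (c). Otherwise it comes from the event outside $S$.

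Altogether,

$$\mathrm{Prob}(\Omega)\le C\delta^3\sum_z\Big(e^{-3|z|}+e^{-4|z|}\sum_{j\ge0}2^{-j}\Big)\le C\delta^3. \tag{22}$$

By translation invariance this proves Eq. (11) for $r=r'$ and large $T$. For the remaining $T$ it suffices to enlarge $C$.

### E. Off-diagonal elements

Let $x\ne y$. Replace $m_y$ by an independent copy $m_y+\theta$, and denote the new Green's function by $K'$. The resolvent identity gives

$$K_{xx}-K'_{xx}=K_{xy}\big[(i\theta\sigma_3)^{-1}+K_{yy}\big]^{-1}K_{yx}.$$

Since the quaternion norm is multiplicative,

$$|K_{xy}||K_{yx}|\le(|K_{xx}|+|K'_{xx}|)(|\theta|^{-1}+|K_{yy}|).$$

The positivity of $K+K^\dagger$ implies

$$|K_{xy}|\le|K_{yx}|+2\sqrt{|K_{xx}||K_{yy}|}.$$

If $|K_{xx}|$, $|K'_{xx}|$, $|K_{yy}|$ and $|\theta|^{-1}$ are all at most $T$, these inequalities give $|K_{xy}|(|K_{xy}|-2T)\le4T^2$. Hence $|K_{xy}|\le4T$.

For $T\ge4\|w\|_\infty$, the event $|\theta|^{-1}\le T$ has conditional probability at least $1/2$, given the original masses. Therefore

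$$\tfrac12\mathrm{Prob}(|K_{xy}|>4T)\le3\,\mathrm{Prob}(|K_{00}|>T).$$

This completes the proof of the theorem. ∎

## VI. DISCUSSION

By Eq. (11), all moments of order $s<3$ are bounded. In particular, there is a constant $M$ such that

$$0\le\Pi_\epsilon(r)\le M\qquad\text{for all }r\text{ and all }\epsilon>0. \tag{23}$$

The consequences below hold under assumptions (a)–(c). Only Eq. (29) needs a further hypothesis.

*diffusion:* For $0<q_0\le\pi$ let $\varphi(q)=\prod_{j=1,2}\max(0,1-|q_j|/q_0)$. Its Fourier coefficients are nonnegative and sum to $\varphi(0)=1$. Eq. (23) therefore gives the sum rule

$$\int\frac{d^2q}{(2\pi)^2}\,\varphi(q)\,\tilde\Pi_\epsilon(q)\le M . \tag{24}$$

Suppose that $\tilde\Pi_\epsilon(q)\ge A/(\epsilon+Dq^2)$ for $|q_1|,|q_2|\le q_0$, with $A\ge0$ and $D>0$. Since $\varphi\ge1/4$ on the disk of radius $q_0/2$, it follows that

$$\frac AD\,\ln\Big(1+\frac{Dq_0^2}{4\epsilon}\Big)\le16\pi M . \tag{25}$$

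Thus a diffusion propagator with given $A>0$ and $D$ can be valid over at most a bounded ratio of length scales below the diffusion length $\sqrt{D/\epsilon}$.

Eq. (4) also fails as a scaling limit. *If, along some sequence $\epsilon\to0$,*

$$\liminf\ \epsilon\,\tilde\Pi_\epsilon(\sqrt\epsilon\,k)\ge\frac A{1+Dk^2}\qquad\text{for all }k\in\mathbb R^2, \tag{26}$$

*with $A\ge0$ and $0\le D<\infty$, then $A=0$.*

To prove this, we may increase $D$ and assume $D>0$. Put $q_0=\kappa\sqrt\epsilon$ in Eq. (24). By Eqs. (5) and (11), $|\epsilon\tilde\Pi_\epsilon|\le\pi\rho(\epsilon)\le C$, so Fatou's lemma applies. It gives $(A/D)\ln(1+D\kappa^2/4)\le16\pi M$ for every $\kappa$, which forces $A=0$. An anisotropic diffusion tensor is covered by taking $D$ to be its largest eigenvalue.

Hence the bilayer has no diffusion pole, for any $\bar m$ and any $g>0$. This includes the spin quantum Hall transition, where localization is not expected to hold.

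*conductivity:* The conductivity of Ref. [2], taken at imaginary frequency and averaged over the two directions, is

$$\sigma(\epsilon)=\epsilon^2\sum_r(r_1^2+r_2^2)\,\Pi_\epsilon(r)$$

in units of $e^2/h$. Spread each value $\Pi_\epsilon(r)$ uniformly over the unit square around $r$, which adds $1/6$ to $r_1^2+r_2^2$. The result is a density bounded by $M$, with total weight $\pi\rho(\epsilon)/\epsilon$. Among such densities, the second moment is smallest for one that equals $M$ on a centered disk. This gives

$$\sigma(\epsilon)\ge\frac{\pi}{2M}\rho(\epsilon)^2-\frac\pi6\,\epsilon\rho(\epsilon). \tag{27}$$

So a vanishing conductivity forces a vanishing density of states, in contrast to an ordinary Anderson insulator. The saddle point of Ref. [2] gives $\sigma\propto\rho^2$ as $\bar m$ is varied. Eq. (27) is an exact inequality of this form.

*level repulsion:* On the torus, let $\mathcal A$ be the event that $H$ has an eigenvalue in $[-E,E]$. Take $\epsilon=E$ and define

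$$Y=E(K+K^\dagger)=\frac{2E^2}{H^2+E^2}.$$

On $\mathcal A$ we have $1\le\mathrm{Tr}\,Y\le4E\sum_r|K_{rr}|$. Eq. (11) implies $\langle|K_{rr}|1_{\mathcal A}\rangle\le C\,\mathrm{Prob}(\mathcal A)^{2/3}$. Hence $\mathrm{Prob}(\mathcal A)\le CEN^2\,\mathrm{Prob}(\mathcal A)^{2/3}$, or

$$\mathrm{Prob}\big(H\text{ has an eigenvalue in }[-E,E]\big)\le C(EN^2)^3. \tag{28}$$

This is the behavior of class C random matrices [6] with level spacing of order $N^{-2}$. Appendix B shows that the exponent 3 cannot be increased, either here or in Eq. (11).

*density of states:* Let $\mathcal N(E)$ be the average number of states per site in $[-E,E]$, on $\mathbb Z^2$. Suppose that the NP is localized, in the sense that $\langle|K_{r0}|^s\rangle\le Ce^{-|r|/\zeta}$ for some $0<s<1$ and some $\zeta<\infty$, uniformly in $\epsilon$. This is the case at strong disorder (Appendix C). Then

$$\mathcal N(E)\le CE^3\ln^5(1/E)\qquad(0<E\le1/2). \tag{29}$$

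To see this, take $\epsilon=E$ and put $c_r=\langle|K_{r0}|^3\rangle^{1/3}=c_{-r}$. By Hölder's inequality,

$$\mathcal N(E)\le\big\langle\mathrm{Tr}_2(Y^3)_{00}\big\rangle\le16E^3\Big(\sup_rc_r\Big)\Big(\sum_rc_r\Big)^2 .$$

Since $|K_{r0}|\le1/E$, Eq. (11) gives $c_r^3\le C\ln(1/E)$, while localization gives $c_r^3\le CE^{-3}e^{-|r|/\zeta}$. Using the first bound for $|r|\le C\ln(1/E)$ and the second outside, we obtain $\sum_rc_r\le C\ln^{7/3}(1/E)$. This proves Eq. (29). In integrated form and up to logarithms, it establishes the $E^2$ suppression proposed in Ref. [9], with a random gap as the only disorder.

*limitations:* The constants are not explicit, so we do not locate the length at which the saddle-point approximation breaks down. We have not proved localization at weak disorder, or that $\rho(\epsilon)\to0$ for all parameters. A nonzero conductivity at a critical point, with a propagator different from Eq. (4), is compatible with our results. Finally, the proof uses the quaternion structure and does not apply to the monolayer.

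## VII. CONCLUSION

At the neutrality point of the single-valley bilayer, the blocks of the Green's function are quaternions, and a resonance requires three real conditions. A random gap provides only one variable per site. Nevertheless, zero-energy states generically carry a layer polarization, and the gap values at three suitably chosen sites then act as three independent parameters. This leads to the tail bound $C/T^3$, uniformly in the system size.

The average two-particle Green's function is therefore bounded, whereas a two-dimensional diffusion propagator diverges logarithmically. The diffusive phase predicted for $|\bar m|<g/2$ cannot persist to asymptotically large scales. The same bound gives the conductivity inequality (27), the level repulsion estimate (28) and the pseudogap (29).

## APPENDIX A: PROBABILITY OF IRREGULAR SITES

For a nonzero polynomial $F$ in independent variables with bounded densities, there is $\alpha>0$ such that

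$$\mathrm{Prob}(|F|<1/t)\le Ct^{-\alpha}.$$

This follows by induction on the number of variables. Write $F=F'm_1^j+\dots$, where $j\ge1$ and the leading coefficient $F'$ depends on the other variables. The induction hypothesis controls the event $|F'|<t^{-1/2}$. Outside this event, $|F|<1/t$ requires $m_1$ to lie within $t^{-1/(2j)}$ of one of the $j$ complex roots.

Suppose that more than $n$ sites $x\in z+B_{2\ell n}$ have $|F_x|<1/t$. At least $n/(2R+1)^2$ of them lie in one residue class modulo $(2R+1)\mathbb Z^2$, and their boxes $x+B_R$ are disjoint. At most three of these boxes meet $S$. Hence there are

$$n'=\lfloor n/(2R+1)^2\rfloor-3$$

disjoint boxes that avoid $S$ and have $|F_x|<1/t$. This event depends only on the masses outside $S$. By independence and a union bound, its probability is at most $C(n)t^{-\alpha n'}$. We fix $n$ such that $\alpha n'\ge\beta+1$.

By (c), the probability that some mass in $z+B_L$ exceeds $t^{1/(2n)}$ in modulus decays faster than any power of $t$. Separating the masses on $S$ from the others gives both bounds used in Sect. V D.

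## APPENDIX B: OPTIMALITY OF THE EXPONENT

Consider the model (2) with Gaussian masses on a fixed torus. The kernel of $H_0$ consists of the constant spinors. For small $m$, the Schur complement of $H$ on this kernel is Hermitian and has the class C symmetry. It is therefore of the form $f(m)\cdot\boldsymbol\sigma$, with $f$ real analytic, and $H$ has a zero mode when $f(m)=0$. With $\hat m_k=N^{-2}\sum_re^{-ik\cdot r}m_r$, we have

$$f_3=\hat m_0+O(m^2),\qquad f_j=\sum_{k\ne0}|\hat m_k|^2\frac{h_j(k)}{h_1^2+h_2^2+h_3^2}+O(m^3)\quad(j=1,2).$$

Put $\kappa=2\pi/N$. At the wave vectors $(\kappa,0)$, $(0,\kappa)$, $(\kappa,\kappa)$ and $(\kappa,-\kappa)$, the pair $(h_1,h_2)$ points along the four half-axes.

Let $m^*_r$ be the sum of $\cos(k\cdot r)$ over these four vectors. By symmetry, the three leading terms of $f$ vanish at $m^*$. Their differential has rank three there, as one sees by varying the four amplitudes and adding a constant.

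Apply the implicit function theorem to $(\theta^{-2}f_1,\theta^{-2}f_2,\theta^{-1}f_3)(\theta m)$ at $\theta=0$, $m=m^*$. It shows that the zero set of $f$ contains a piece of a manifold of codimension three. Whenever $m$ is within distance $E$ of this piece, $H$ has an eigenvalue in $[-E,E]$. For small $E$ this has probability at least $c(N)E^3$, with $c(N)>0$.

A tail exponent $p>3$ in Eq. (11) would, by the derivation of Eq. (28), bound the same probability by $C(EN^2)^p$. This is a contradiction.

## APPENDIX C: STRONG DISORDER

The hypothesis of Eq. (29) follows from the argument of Aizenman and Molchanov [12]; see also Ref. [14]. Let $K^\Lambda$ belong to the restriction of $H$ to a set $\Lambda\ni0$. Then $(K^\Lambda_{xx})^{-1}=im_x\sigma_3+u$, with a quaternion $u$ that does not depend on $m_x$. The average of $|K^\Lambda_{xx}|^{1/2}$ over $m_x$ is therefore at most a universal constant times $\|w\|_\infty^{1/2}$. For $x\ne0$,

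$$K^\Lambda_{x0}=-K^\Lambda_{xx}\sum_{y\in\Lambda\setminus\{x\}}iH_{xy}\,K_{y0}^{\Lambda\setminus\{x\}},$$

where the last factor does not depend on $m_x$.

Let $P_j$ be the supremum of $\langle|K^\Lambda_{x0}|^{1/2}\rangle$ over all $\Lambda$ and all $|x|\ge j\ell$. It is finite for $\epsilon>0$. If $\|w\|_\infty$ is small enough, we obtain $P_0\le\max(C,P_0/2)$ and $P_{j+1}\le P_j/2$. Hence $P_j\le C2^{-j}$, uniformly in $\epsilon$. For Gaussian masses this covers all $\bar m$ and all sufficiently large $g$.
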